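\documentclass[a4paper, 12pt]{amsart}

\usepackage[a4paper, margin=2cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\emp}{\varnothing}
\newcommand{\Fr}{Fra\"{i}ss\'{e}}
\newcommand{\Ka}{Kat\v{e}tov}

\title[Unique extensibility for the generic poset]{A short proof of unique extensibility for the generic poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwiatkowska, Sullivan and Winkel proved that any countably infinite poset has a coinfinite copy in the generic poset $M$ such that every automorphism of the copy has exactly one extension to an automorphism of $M$. We give a short, self-contained proof, by iterating a single explicit extension of posets.
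\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a countably infinite ultrahomogeneous structure. An embedding $f : A \to M$ is called \emph{uniquely extensive} if every automorphism of $f(A)$ is the restriction of exactly one automorphism of $M$. One may ask for which $M$ all infinite substructures admit such an embedding.

Henson (\cite{Hen71}) proved that the random graph has this property; see also \cite{MW92}. It is also known for the random tournament (Jaligot, \cite{Jal07}), the generic $K_n$-free graphs (Bilge and Jaligot, \cite{BJ12}) and the generic ordered graph (Kwiatkowska, Sullivan and Winkel, \cite{KSW25b}). If uniqueness is not required, there is a general method going back to \Ka\ (\cite{Kat88}): one builds $M$ from $A$ as a tower, at each stage realising all one-point extensions of finite substructures in a canonical way. See M\"{u}ller (\cite{Mul16}) and Kubi\'{s} and Ma\v{s}ulovi\'{c} (\cite{KM17}).

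Our subject is the \emph{generic poset}, the \Fr\ limit of the finite partial orders. We give a new proof of the following theorem of Kwiatkowska, Sullivan and Winkel (\cite[Theorem 5.1]{KSW25a}).

\begin{mainthm}
Every countably infinite poset $A$ has a uniquely extensive embedding $f$ into the generic poset $M$ such that $M \setminus f(A)$ is infinite.
\end{mainthm}

The only result we use without proof is the characterisation of $M$ by its extension property.

\subsection*{Comparison with previous results}

In Henson's argument, the stage at which a vertex entered the tower can be read off from its number of neighbours in $A$. An automorphism fixing $A$ pointwise therefore preserves each stage, and then fixes each stage pointwise by induction. For posets, transitivity gets in the way of such counting.

The proof in \cite{KSW25a}, the only earlier one we know, overcomes this as follows. An antichain $S$ is attached to $A$, and orbits of new points are labelled by subsets of $S$. The labels must be compatible with the order, and are obtained from an auxiliary \Fr\ limit. Orbits are added one at a time, subject to four acceptability conditions, and a further construction controls stabilisers so that points in the same orbit can be told apart. This shows that an automorphism fixing $A$ pointwise fixes every point above a point of $S$, and a last lemma passes from there to all of $M$.

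Our main new idea is to leave the witnesses unlabelled, and instead to place a new infinite antichain beneath each of them. A witness can be recovered from its antichain as the least point satisfying a simple condition. This lets us recover every stage of the tower, as in Henson's proof. We need no auxiliary \Fr\ limit, no scheduling of tasks and no analysis of orbits or their stabilisers.

We keep several ideas from \cite{KSW25a}, along with some of its notation. These are: to start from an invariant down-set which is not finitely generated (Lemma 3.4 and Proposition 3.7 there; our Lemma \ref{invariant set} gives a shorter argument); to put above it an antichain which is recognised by minimality, using finite generation (Lemmas 5.9(ii) and 5.11(i) there); and to make two antichains rigid by comparing indices (Definition 5.4 there). The first step of Definition \ref{chain} is a variant of the \Ka\ functor for posets in \cite[Section 2]{KM17}.

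\subsection*{Structure of the paper and general proof outline}

In Section \ref{s: prelim} we find, up to reversing the order, an $\Aut(A)$-invariant down-set $X_0$ of $A$ which is not finitely generated. In Section \ref{s: main} we build a chain $A = M_0 \sub M_1 \sub \cdots$ with a distinguished down-set $X_k$ in each $M_k$. The poset $M_{k+1}$ has three new parts: a set $L_k$ of witnesses, an antichain $T_k$ with infinitely many points beneath each witness, and an antichain $R_k$ above $X_k$, linked to $T_k$. Inside the union of the chain we recover $R_k$ from $M_k$, then $T_k$ from $R_k$, and then $L_k$ from $T_k$. The set $T_k$ also serves as the next down-set $X_{k+1}$.

\section{Valid triples and finitely generated sets} \label{s: prelim}

Throughout, ``above'' and ``below'' allow equality. For subsets $U, W$ of a poset, $U < W$ means that $u < w$ whenever $u \in U$ and $w \in W$.

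\begin{defn}
For a subset $F$ of a poset $P$, let $F^-$ be the set of points below some point of $F$, and let $F^+$ be the set of points above some point of $F$. We abbreviate $\{x\}^\pm$ to $x^\pm$. Sets of the form $F^-$ are \emph{down-sets}, and sets of the form $F^+$ are \emph{up-sets}. They are \emph{finitely generated} if $F$ can be chosen finite (possibly empty).

For $B \sub P$ and $x \in P$, we regard $x^- \cap B$ as a down-set of $B$. Thus it is finitely generated if it equals $F^- \cap B$ for some finite $F \sub B$. The same convention applies to $x^+ \cap B$.
\end{defn}

\begin{defn}
A \emph{finite valid triple} in $P$ is a triple $(U, V, W)$ of finite subsets of $P$ with $U < W$ and $V \cap (U^- \cup W^+) = \emp$. A \emph{witness} for it is a point $x \notin U \cup V \cup W$ such that $U < \{x\} < W$ and $x$ is incomparable with each point of $V$.
\end{defn}

These triples describe the one-point extensions of finite subposets of $P$. So, by \Fr's theorem (\cite[Section 7.1]{Hod93}), a countable poset in which every finite valid triple has a witness is isomorphic to the generic poset.

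\begin{lem} \label{invariant set}
Every infinite poset $A$ has an $\Aut(A)$-invariant down-set or up-set which is not finitely generated.
\end{lem}

\begin{proof}
The down-set $I = \{a \in A \mid a^- \text{ is finite}\}$ is invariant. If it is infinite, then it is not finitely generated. If it is finite, then $A \setminus I$ is a non-empty invariant up-set. Were this up-set finitely generated, it would have a minimal point $a$. But then $a^- \sub I \cup \{a\}$ would be finite, giving $a \in I$, a contradiction.
\end{proof}

\section{The main construction} \label{s: main}

\begin{thm} \label{main thm}
Every countably infinite poset $A$ has a uniquely extensive embedding $f$ into the generic poset $M$ such that $M \setminus f(A)$ is infinite.
\end{thm}

Reversing the order of a poset does not change its automorphisms, and $M$ is isomorphic to its reverse. So the theorem holds for $A$ if it holds for the reverse of $A$. By Lemma \ref{invariant set}, \textbf{we may therefore fix an $\Aut(A)$-invariant down-set $X_0$ of $A$ which is not finitely generated.}

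\subsection{The chain}

\begin{defn} \label{chain}
Let $M_0 = A$. Given a countable poset $M_k$ and a down-set $X_k$ of $M_k$ which is not finitely generated, we extend $M_k$ in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Let $L_k$ be the set of pairs $e = (U_e, W_e)$, where $U_e$ is a finitely generated down-set of $M_k$, $W_e$ is a finitely generated up-set of $M_k$, and
\[ U_e < W_e, \qquad W_e \cap X_k = \emp. \]
Add these pairs as new points. For $m \in M_k$ and $e, e' \in L_k$, put
\[ m < e \iff m \in U_e, \qquad e < m \iff m \in W_e, \qquad e < e' \iff W_e \cap U_{e'} \neq \emp. \]
\item For each $e \in L_k$ and $i \in \N$, add a minimal point $t_{e,i}$, lying strictly below exactly those $y \in M_k \cup L_k$ with $e \leq y$. Let $T_k$ be the set of these points.
\item For each $j \in \N$, add a maximal point $r_{k,j}$, lying strictly above exactly the points of
\[ X_k \cup \{t_{e,i} \mid e \in L_k,\ i \leq j\}. \]
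Let $R_k = \{r_{k,j} \mid j \in \N\}$.
\end{enumerate}
Put $M_{k+1} = M_k \cup L_k \cup T_k \cup R_k$ and $X_{k+1} = T_k$. Finally, let $P = \bigcup_{k \in \N} M_k$.
\end{defn}

Let us check that the recursion is well defined. The relation in (1) is irreflexive, since $U_e \cap W_e = \emp$. Suppose $x < y < z$ in $M_k \cup L_k$. If $y \in M_k$, then $x < z$ directly from the definition. If $y \in L_k$, then $x \leq u < w \leq z$ for some $u \in U_y$ and $w \in W_y$, and the previous case gives $x < z$. So $M_k \cup L_k$ is a poset.

Adding minimal points below up-sets, or maximal points above down-sets, again gives a poset. This covers (2). It also covers (3), because the points of $T_k$ are minimal and the condition $W_e \cap X_k = \emp$ ensures that
\begin{equation} \label{not below X}
\text{no point of } L_k \cup T_k \text{ is below a point of } X_k.
\end{equation}
Lastly, $M_{k+1}$ is countable, and $T_k$ is infinite because $(\emp, \emp) \in L_k$. Being an infinite set of minimal points, $T_k$ is a down-set of $M_{k+1}$ which is not finitely generated.

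From now on, $F^-$ and $F^+$ are taken in $P$. The new points of $M_{k+1}$ are related to $M_k$ as follows:
\begin{equation} \label{table}
\begin{array}{c|ccc}
x & e & t_{e,i} & r_{k,j} \\ \hline
x^- \cap M_k & U_e & \emp & X_k \\
x^+ \cap M_k & W_e & W_e & \emp
\end{array}
\end{equation}
The only entry which is not finitely generated is $X_k$. The next lemma extends this observation to all of $P$.

\begin{lem} \label{fg}
Let $k \in \N$ and $x \in P$.
\begin{enumerate}[label=(\roman*)]
\item \label{fg up} The up-set $x^+ \cap M_k$ is finitely generated.
\item \label{fg down} If $x \notin R_k^+$, then the down-set $x^- \cap M_k$ is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k$. We prove both statements for $x \in M_l$ by induction on $l \geq k$. If $x \in M_k$, then $x$ generates both sets. Now let $x \in M_{l+1} \setminus M_l$.

\ref{fg up}: By \eqref{table}, $x^+ \cap M_l$ is generated by a finite set $F \sub M_l$. Hence $x^+ \cap M_k = \bigcup_{y \in F} (y^+ \cap M_k)$, which is finitely generated by the induction hypothesis.

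\ref{fg down}: If $x \in R_l$, then $l > k$, and so $x^- \cap M_k = T_{l-1} \cap M_k = \emp$. Otherwise, by \eqref{table}, $x^- \cap M_l$ is generated by a finite set $F \sub M_l$. The points of $F$ are below $x$, so none is in $R_k^+$, and we conclude as in \ref{fg up}.
\end{proof}

\subsection{Witnesses for one-point extensions}

\begin{lem} \label{generic}
The poset $P$ is isomorphic to the generic poset.
\end{lem}

\begin{proof}
Let $(U, V, W)$ be a finite valid triple in $P$, and choose $k$ with $U, V, W \sub M_k$. The points of $X_{k+1}$ are minimal in $M_{k+1}$ and lie outside $M_k$, so $W^+ \cap X_{k+1} = \emp$. Therefore $(U^- \cap M_{k+1},\, W^+ \cap M_{k+1})$ is a point of $L_{k+1}$, and it is a witness for $(U, V, W)$.
\end{proof}

\subsection{Fixing the next stage}

\begin{lem} \label{next stage}
If $h \in \Aut(P)$ fixes $M_k$ pointwise, then it fixes $M_{k+1}$ pointwise.
\end{lem}

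\begin{proof}
We write $X, L, T, R, r_j$ for $X_k, L_k, T_k, R_k, r_{k,j}$, and proceed in four steps.

\medskip
\textbf{Step 1: $h(R) = R$.}
The set
\[ N = \{x \in P \mid x^- \cap M_k \text{ is not finitely generated}\} \]
is $h$-invariant. We have $R \sub N$ by \eqref{table}, and $N \sub R^+$ by Lemma \ref{fg}\ref{fg down}. As $R$ is an antichain, it is the set of minimal points of $N$. So $h(R) = R$.

\medskip
\textbf{Step 2: $h(T) = T$.}
By Step 1, the set
\[ N' = \{x \in P \mid x^+ \cap R \text{ is infinite}\} \]
is $h$-invariant. By construction, $N' \cap M_{k+1} = X \cup T$. If $x \in N'$, then one of the finitely many generators of $x^+ \cap M_{k+1}$ given by Lemma \ref{fg}\ref{fg up} is below infinitely many points of $R$, and so lies in $X \cup T$. Thus $N' = (X \cup T)^-$. Since $T$ is an antichain, \eqref{not below X} shows that $T$ consists of the maximal points of $N'$ which lie outside $M_k$. So $h(T) = T$.

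\medskip
\textbf{Step 3: $h$ fixes $L$ pointwise.}
For $Y \sub T$, let
\[ Q(Y) = \{x \in P \mid x^- \cap Y \text{ is infinite and } T \not\sub x^-\}. \]
By Step 2, $h(Q(Y)) = Q(h(Y))$. We claim that
\begin{equation} \label{descend}
\text{each } x \in Q(Y) \text{ is above a point of } Q(Y) \cap M_{k+1}.
\end{equation}
Indeed, every point of $R_{k+1}$ is above all of $X_{k+1} = T$, so $x \notin R_{k+1}^+$. By Lemma \ref{fg}\ref{fg down}, $x^- \cap M_{k+1}$ has a finite set of generators. One of them is above infinitely many points of $Y$, and as it is below $x$, it belongs to $Q(Y)$. This proves \eqref{descend}.

Now let $e \in L$ and $Y = \{t_{e,i} \mid i \in \N\}$. The poset $L$ has no greatest point, since all pairs of the form $(U, \emp)$ are maximal in it. So $e$ is not above all of $T$, and hence $e \in Q(Y)$. Each point of $T \cup R$ is above only finitely many points of $Y$, while any point of $M_k \cup L$ which is above a point of $Y$ is above $e$. Thus every point of $Q(Y) \cap M_{k+1}$ is above $e$, and by \eqref{descend}, $e$ is the least point of $Q(Y)$.

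It follows that $h(e)$ is the least point of $Q(h(Y))$, so $h(e) \in M_{k+1}$ by \eqref{descend}. As $h$ preserves each of $M_k$, $R$ and $T$, we get $h(e) \in L$. Since $h$ fixes $M_k$ pointwise, $U_{h(e)} = U_e$ and $W_{h(e)} = W_e$. That is, $h(e) = e$.

\medskip
\textbf{Step 4: $h$ fixes $R \cup T$ pointwise.}
The sets $r_j^- \cap T$, for $j \in \N$, form a strictly increasing sequence, and $h$ permutes them by Steps 1 and 2. So $h$ fixes each $r_j$. A point $t = t_{e,i}$ is determined by $t^+ \cap (L \cup R)$: here $e$ is the least point of $t^+ \cap L$, and $i$ is the least $j$ with $t < r_j$. As $h$ preserves $T$ and fixes $L \cup R$ pointwise, it fixes $t$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main thm}]
By Lemma \ref{generic} we may identify $P$ with $M$. Let $f$ be the inclusion of $A$ in $P$. Its image is coinfinite, as it is disjoint from $R_0$.

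An automorphism $g$ of $M_k$ which preserves $X_k$ extends to an automorphism of $M_{k+1}$ which preserves $X_{k+1}$, by the formulae
\begin{equation} \label{extend}
g(e) = (g(U_e), g(W_e)), \qquad g(t_{e,i}) = t_{g(e),i}, \qquad g(r_{k,j}) = r_{k,j}.
\end{equation}
Every automorphism of $A$ preserves $X_0$, and therefore extends, stage by stage, to an automorphism of $P$.

If $g_1, g_2 \in \Aut(P)$ extend the same automorphism of $A$, then $g_1^{-1} g_2$ fixes $M_0$ pointwise. By Lemma \ref{next stage} and induction, it fixes every $M_k$ pointwise. So $g_1 = g_2$.
\end{proof}

\begin{rem}
As in \cite{KSW25a}, the extension map $\Aut(A) \to \Aut(P)$ is an embedding of topological groups with closed image. Induction using \eqref{extend} shows that the image of each point of $P$ depends on only finitely many values of $g \in \Aut(A)$, so the map is continuous. Its image is the setwise stabiliser of $A$, which is closed, and its inverse is restriction to $A$, which is continuous.
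\end{rem}

\begin{rem}
Countability was used only to identify $P$ with $M$. For an arbitrary infinite poset $A$, the same proof gives a poset $P \supseteq A$ with $|P| = |A|$, in which every finite valid triple has a witness and to which every automorphism of $A$ extends uniquely.
\end{rem}

\end{document}
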